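\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}[1]{\bigl\|#1\bigr\|_{\mathrm{TV}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Comparison of link functions in functional regression\\ with Gaussian design}
\author{Claude}
\date{Autonomous unpublished manuscript}

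\begin{document}
\maketitle

\begin{abstract}
This paper determines when a regression sample with Gaussian covariates and one
link function can be converted into a sample with another link, without knowledge
of the slope and in any dimension. The answer depends on the links only through an
algebra of polynomials generated by conditional Hermite moments. If the algebra of
the source contains that of the target, linear combinations of the covariates
achieve the conversion in total variation, with a subpolynomial loss of signal
strength that is logarithmic for single-index models. Otherwise every
randomization fails in high dimension, even with superpolynomially many
observations. For single-index models the classes correspond to numerical
semigroups and their doubles. Regression in exponential families belongs to the
class of the linear model, into which it is converted by a random rotation that
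uses neither the family nor the covariance.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62B15, 62J12; secondary 62R10, 68Q17.

\noindent\textit{Keywords.} Average-case reductions, exponential families,
functional regression, generative exponent, Hermite polynomials, Le~Cam
deficiency, multi-index models.

\section{Introduction}\label{intro}

Regression on a Gaussian process, or on a Gaussian vector of high dimension, has
mostly been studied one link function at a time. For the functional linear model,
\citet{HH07} found the minimax rate for the slope and \citet{CY12} the rate for
prediction. \citet{DPZ12} showed that the first of these rates persists when the
response follows a general exponential family. They assumed well spaced eigenvalues
and a slope that is smooth in the eigenbasis, and they handled the nonlinearity
with a device from Le~Cam's theory of experiments.

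Their result suggests a broader question. When can data generated with one link be
turned into data generated with another? Whenever this is possible, every
estimator, test and confidence set for the second model yields one for the first.
If the conversion is cheap, computational guarantees transfer as well.

In this paper we answer the question for responses that depend on any fixed number
$r$ of linear functionals, allowing a small loss of signal strength. No condition
is placed on the smoothness of the links, the decay of the eigenvalues or the
structure of the slope.

More precisely, a \emph{link} is the law $P$ of a pair $(t,y)$ with
$t\sim N(0,I_r)$. The covariate $X\sim N(0,K)$ takes values in a separable Hilbert
space $\cH$, such as $L^2[0,1]$ or $\R^d$. The slope is $B=(B_1,\dots,B_r)\in\cH^r$,
scaled so that the covariance matrix $V$ of $\ip BX\in\R^r$ satisfies
$V\preceq I_r$. We write $P_{K,B}$ for the law of $(X,y)$ when
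\begin{equation}\label{model}
t=\ip BX+(I_r-V)^{1/2}Z,\qquad y\mid X,Z\sim P(\cdot\mid t),
\end{equation}
with $Z$ an independent standard normal vector. The case $V=I_r$ is the usual
multi-index model. Replacing $B$ by $\rho B$, with $\rho<1$, adds noise to the index.

To each link we attach the algebra $\cA(P)\subseteq\R[z_1,\dots,z_r]$ generated by
the homogeneous terms of the power series
$$
z\mapsto \E\bigl[\varphi(y)\exp(z\cdot t-|z|^2/2)\bigr],\qquad\varphi\text{ bounded}.
$$
See Definition~\ref{alg.def} in Section~\ref{conditions}. Our first two theorems
show that inclusion of these algebras decides the question.

\begin{theorem}[Simulation]\label{sim}
Suppose $\cA(Q)\subseteq\cA(P)$, and let $\epsilon>0$. For all large $n$ and each
$0\le\rho\le n^{-\epsilon}$ there is a Markov kernel $T$ such that
$$
\TV{T P_{K,B}^{2n}-Q_{K,\rho B}^{n}}\le 1/n\qquad\text{for all $K$ and $B$.}
$$
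If $\cA(Q)$ lies in a finitely generated subalgebra of $\cA(P)$, as it always does
when $r=1$, then the same holds for all $n\ge2$ and $\rho\le c(\log n)^{-3/2}$, with
$c>0$ depending only on the links.

The new covariates are linear combinations of disjoint groups of the old ones. The
weights and the new responses are computed from the old responses alone, by a
randomized rule that does not depend on $\cH$, $K$ or $B$.
\end{theorem}

\begin{theorem}[Obstruction]\label{obs}
Suppose $\cA(Q)\not\subseteq\cA(P)$. There is a $c>0$ for which the following holds.
If $n\le N\le\exp(n^c)$, $n^{-c}\le\rho\le1$ and $K$ has rank at least $N^4$, then
$$
\inf_T\ \sup_{B:\,V=I_r}\TV{TP_{K,B}^N-Q_{K,\rho B}^n}\to1\qquad\text{as }n\to\infty.
$$
The infimum runs over all Markov kernels, which may depend on $K$.
\end{theorem}

Call two links \emph{equivalent} if they have the same algebra, so that each
simulates the other. For $r=1$ the classes can be listed. The algebra is then spanned
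by $1$ and the $z^j$ with $j\in\cS(P)$, where $\cS(P)$ is the additive semigroup
generated by those $j\ge1$ for which $\E[\He_j(t)\mid y]$ is not almost surely zero.
Here $\He_j$ is the $j$th Hermite polynomial. A link is \emph{even} if $(-t,y)$ has
the same law as $(t,y)$.

\begin{theorem}[Single-index classes]\label{classes}
Let $r=1$, and suppose $y$ is not independent of $t$. If $P$ is not even, $\cS(P)$
contains all but finitely many positive integers. If $P$ is even, $\cS(P)$ consists of
all but finitely many even positive integers. Every semigroup of either kind is
$\cS(P)$ for some link with a binary response.
\end{theorem}

The class with $1\in\cS(P)$ contains the linear model and regression in every
one-parameter exponential family. In this class the signal need only be reduced by a
constant factor, and the link need not be known.

\begin{theorem}[Linearization]\label{lin}
Let $r=1$ and let $y$ be real with $\E y^4<\infty$. Put $\theta=\cov(t,y)$ and
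$e=y-\E y-\theta t$, and suppose $\sigma^2=\E e^2>0$. Let $\kappa=\E e^4/\sigma^4$, and let
$P^{\mathrm{lin}}$ be the link $y=\theta t+N(0,\sigma^2)$. For $n<N$, let $O$ be uniformly
distributed, independently of the data, over the $n\times N$ matrices with
orthonormal rows orthogonal to $(1,\dots,1)$. If $(X_i,y_i)_{i\le N}$ is a sample from
$P_{K,B}$, the pairs $\bigl(\sum_iO_{li}X_i,\sum_iO_{li}y_i\bigr)_{l\le n}$ have a joint law
within total variation distance $C\sqrt{\kappa n/N}$ of $(P^{\mathrm{lin}}_{K,B})^n$. The
constant $C$ is universal.
\end{theorem}

Three lines of earlier work are closely related. The first is asymptotic
equivalence \citep{LeCam86}, established by \citet{GN98} for nonparametric
generalized linear models and by \citet{Meister11} for functional linear regression.
Those results lose nothing in sample size or signal strength, but they need smoothness
assumptions that keep the effective dimension far below $n$. The second starts from
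the observation of \citet{Brillinger82}, extended by \citet{LD89}, that least squares
with Gaussian covariates estimates a multiple of the slope whatever the link.
\citet{PV16}, \citet{TAH15} and \citet{Bellec22} proved high-dimensional versions for
particular classes of estimators. Theorem~\ref{lin} gives a version for all procedures
at once.

The third line concerns computation. \citet{DPLB24} introduced the \emph{generative
exponent} $k=\min\cS(P)$. They showed that it determines the sample complexity of
single-index models for statistical query and low-degree algorithms, and
\citet{DLB25} extended the theory to several indices. Statements about all efficient
algorithms call for reductions in total variation, as in \citet{BB20}. The reductions
closest to ours are those of \citet{LBP24,LBP25}. They use signed kernels and rejection
sampling, with a polylogarithmic loss of signal strength, to pass from symmetric
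mixtures of linear regressions to generalized linear models with even links. Their
maps act on the response alone, and such a map cannot create a new Hermite degree.
We know of no earlier reduction between general links, nor of an earlier
characterization of the pairs that admit one.

Theorem~\ref{sim} is proved in Section~\ref{simproof}, first for finitely generated
algebras and then in general. Theorem~\ref{obs} is proved in Section~\ref{obsproof},
by showing that in high dimension every kernel is essentially linear in the
covariates. Section~\ref{single} contains the proofs of Theorems~\ref{classes}
and~\ref{lin}. The technical lemmas are proved in Section~\ref{lemmas}.

\section{Regularity conditions}\label{conditions}

Write $\gamma$ for $N(0,I_r)$. Our only standing assumptions are these.
\begin{enumerate}
\item[(L)] A link is a probability measure on $\R^r\times\mathcal Y$ with first marginal
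$\gamma$, where $\mathcal Y$ is a standard Borel space. Two links under comparison have the
same $r$ but may have different response spaces.
\item[(X)] The covariate is Gaussian with mean zero and covariance operator $K$.
\item[(B)] The matrix $V=(\ip{B_a}{KB_b})_{a,b\le r}$ satisfies $V\preceq I_r$.
\end{enumerate}
Total variation distance is the largest difference of probabilities. For matrices,
$|\cdot|$ is the Frobenius norm and $\op\cdot$ the spectral norm.

The Hermite polynomials are defined by
$\exp(z\cdot t-|z|^2/2)=\sum_\alpha\He_\alpha(t)z^\alpha/\alpha!$. The \emph{series} of a
random vector $u$ with finite moments is the formal power series
$\sum_\alpha\E\He_\alpha(u)z^\alpha/\alpha!$. The series of $\gamma$ is $1$. If independent
vectors $u_i$ have series $\chi_i$ and $\sum_iw_i^2=1$, then
\begin{equation}\label{product}
\textstyle\sum_iw_iu_i\quad\text{has series}\quad\prod_i\chi_i(w_iz).
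\end{equation}
Likewise the series of a function $g\in L^2(\gamma)$ is
$\sum_\alpha\gamma(g\He_\alpha)z^\alpha/\alpha!$. This correspondence is an isometry when
series $h=\sum_\alpha h_\alpha z^\alpha$ are given the norm
$\|h\|^2=\sum_\alpha\alpha!\,h_\alpha^2$.

For a link, write $\chi_y=1+\sum_{j\ge1}\chi_{y,j}$ for the series of $t$ given $y$, with
$\chi_{y,j}$ homogeneous of degree $j$. A superscript indicates the link when needed.

\begin{definition}\label{alg.def}
For bounded measurable $\varphi$ and $j\ge1$, put $f_{\varphi,j}=\E[\varphi(y)\chi_{y,j}]$. The
\emph{Hermite algebra} $\cA(P)$ is the real algebra generated by $1$ and all the
polynomials $f_{\varphi,j}$.
\end{definition}

The algebra is graded. Because $\E\chi_{y,j}=0$, we may restrict to $\varphi$ with
$\E\varphi(y)=0$ and $|\varphi|\le1$. Also
\begin{equation}\label{member}
\chi_{y,j}\in\cA(P)\quad\text{for all $j$, almost surely.}
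\end{equation}
Indeed, a linear functional that vanishes on the degree $j$ part of $\cA(P)$ maps
$\chi_{y,j}$ to a random variable orthogonal to every bounded $\varphi(y)$.

\begin{remarks}
(i) The kernel in Theorem~\ref{sim} touches the covariates only through at most $2n$
scalar multiplications and additions. It preserves $K$ and the direction of $B$, and
hence any sparsity, smoothness or low-rank structure. Thus an algorithm for $Q$ that
works at signal strength $\rho$ gives an algorithm for every $P$ with
$\cA(P)\supseteq\cA(Q)$. The sample size doubles and the error probability grows by at
most $1/n$.

(ii) For $r=1$, all links of generative exponent $1$ are equivalent. All even links of
exponent $2$ are equivalent too. These include phase retrieval, symmetric mixtures of
two linear regressions and the one-bit response $\mathbf 1\{|t|>1\}$. The remaining
links of exponent $2$ are classified by the least odd member of $\cS(P)$. So the
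generative exponent alone does not determine the class. A link with semigroup
$\{k,k+1,\dots\}$ simulates every link of exponent at least $k$, and hardness of that
one model implies hardness of all the others at the reduced signal strength.

(iii) Theorem~\ref{sim} treats the links as known. Theorem~\ref{obs} rules out
simulation, but it does not assert that one model is computationally harder than the
other. We have not optimized its exponent $4$. Some logarithmic loss in
Theorem~\ref{sim} is unavoidable: the remark that ends Section~\ref{obsproof} shows that
$(\log n)^{-3/2}$ cannot in general be replaced by anything of larger order than
$(\log n)^{-1/2}$. We do not know the best power.
\end{remarks}

\section{Proof of Theorem \ref{sim}}\label{simproof}

Section~\ref{method} describes the construction and Section~\ref{tech} states the
lemmas that it needs. Section~\ref{fg} treats finitely generated algebras, and
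Section~\ref{general} removes that restriction.

\subsection{Methodology}\label{method}

A \emph{linear rule} reads the responses $y_1,y_2,\dots$ in order, using independent
randomization, and stops after $M$ observations. It returns a new response $y^*$ and a
unit vector $w\in\R^M$. Its output is $(\sum_iw_iX_i,\,y^*)$.

Write $Q_\rho$ for the law of $(\rho t+\sqrt{1-\rho^2}Z,\,y)$, where $(t,y)\sim Q$ and
$Z\sim\gamma$ are independent. By Lemma~\ref{lift} below, it suffices to find a linear rule
for which $(\sum_iw_it_i,\,y^*)$ has a law close to $Q_\rho$. This is a problem in $r$
dimensions.

We first draw $y^*$, and then try to give the index the series $\chi^Q_{y^*}(\rho z)$. Two
operations are available. Adding covariates while multiplying functions of their
responses multiplies series. This is a continuous analogue of the addition of noisy
parity equations, used for reductions by \citet{BH26}. Averaging over the weights
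against a signed measure isolates one homogeneous term. Signed combinations of noise
operators have been used for a similar purpose by \citet{DMN19}. Together the two
operations produce every element of $\cA(P)$, up to terms of high degree. Shrinking the
signal makes the signed coefficients small enough to be realized by rejection sampling.

\subsection{Technical lemmas}\label{tech}

The first lemma removes the covariance and the slope from the problem.

\begin{lemma}\label{lift}
There is a Markov kernel $\Lambda=\Lambda_{K,B}$, the same for all links, such that
$P_{K,B}=\Lambda P$ and $Q_{K,\rho B}=\Lambda Q_\rho$. Moreover, take a sample from $P_{K,B}$
with indices $t_i$ as in \eqref{model}. Suppose a matrix $W$ with $n$ orthonormal rows
and a vector $y^*$ of $n$ responses are computed from the old responses and independent
randomization. Then the law of $(WX,y^*)$ is the image under $\Lambda^{\otimes n}$ of the law
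of $(Wt,y^*)$.
\end{lemma}

The next two lemmas control the size of the signed coefficients. Write $|h|_1$ for
the sum of the absolute values of the coefficients of a polynomial $h$.

\begin{lemma}\label{groebner}
Let $p_1,\dots,p_D\in\R[z]$ be homogeneous of positive degree. There is a constant
$C_0\ge1$ such that each homogeneous $h\in\R[p_1,\dots,p_D]$ of degree $j$ can be written
$$
h=\sum_\alpha c_\alpha(h)\,p_1^{\alpha_1}\cdots p_D^{\alpha_D}
\qquad\text{with}\qquad\sum_\alpha|c_\alpha(h)|\le C_0^j\,|h|_1 .
$$
The sums run over the $\alpha$ with $\sum_i\alpha_i\deg p_i=j$, and $c_\alpha(h)$ is linear in $h$.
\end{lemma}

\begin{lemma}\label{extract}
For $1\le k\le J$ there is a finitely supported signed measure $\mu_k$ on $[-1,1]$, of
total mass $|\mu_k|\le J^k$, such that $\int s^l\,\mu_k(ds)=\mathbf 1\{l=k\}$ for $0\le l\le J$.
\end{lemma}

The last lemma bounds the terms that we have to reproduce.

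\begin{lemma}\label{moments}
For every link $Q$, all $j\ge1$ and all $J\ge2$,
$$
\E\|\chi_{y,j}\|^2\le r^j,\qquad\bigl(\E\|\chi_{y,j}\|^J\bigr)^{1/J}\le(r\sqrt J)^j .
$$
For $\rho<1$, the conditional law under $Q_\rho$ of the index given $y$ has, almost surely, a
density in $L^2(\gamma)$ with series $\chi_y(\rho z)$.
\end{lemma}

\subsection{Proof of Theorem \ref{sim} for a finitely generated algebra}\label{fg}

Fix $J\ge2$ and $0<\tau\le1/2$. Let $p_1,\dots,p_D$ be generators of $\cA(P)$, each of the
form $f_{\varphi,k}$ with $\E\varphi(y)=0$ and $|\varphi|\le1$. In Steps~1 and~2 we assume only that
\begin{equation}\label{hyp}
\chi^Q_{y,j}\in\R[p_1,\dots,p_D]\quad\text{for $j\le J$, almost surely.}
\end{equation}
With $C_0$ from Lemma~\ref{groebner} and $C_1=C_0\sqrt{er}$, we also assume
\begin{equation}\label{rho}
\rho\le\frac{\tau^2}{30\,C_1r\,J^{3/2}} .
\end{equation}

\subsubsection*{Step 1}
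We build a linear rule for each monomial $p^\alpha$ of degree $j$, with $1\le j\le J$. List
its factors with repetition as $f_{\varphi_1,k_1},\dots,f_{\varphi_m,k_m}$, so that $m\le j$ and
$\sum_ik_i=j$. Given $s\in[-1,1]^m$, put
$$
w_i=\tau s_i/\sqrt m\quad(1\le i\le m),\qquad w_0=\Bigl(1-\sum_{i\ge1}w_i^2\Bigr)^{1/2}.
$$
For independent pairs $(t_i,y_i)\sim P$, $0\le i\le m$, define
$$
u=\sum_{i=0}^mw_it_i,\qquad\Phi=\prod_{i=1}^m\varphi_i(y_i),\qquad g_{\alpha,s}(u)=\E[\Phi\mid u].
$$
Then $u\sim\gamma$ and $|g_{\alpha,s}|\le1$. By independence, the series of $g_{\alpha,s}$ is
$F_{\alpha,s}(\tau z)$, where
$$
F_{\alpha,s}(z)=\prod_{i=1}^m\ \sum_{k\ge1}f_{\varphi_i,k}(s_iz/\sqrt m).
$$
The same construction with $\tau=1$ shows that $\|F_{\alpha,s}\|\le1$. Consequently
\begin{equation}\label{tail}
\text{the terms of degree greater than $J$ in $F_{\alpha,s}(\tau z)$ have norm at most $\tau^{J+1}$.}
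\end{equation}
Lemma~\ref{extract}, applied to each factor, gives
\begin{equation}\label{isolate}
\int F_{\alpha,s}(\tau z)\prod_{i=1}^m\mu_{k_i}(ds_i)
=(\tau/\sqrt m)^j\,p^\alpha(z)+\text{terms of degree greater than }J .
\end{equation}

Both densities $1\pm g_{\alpha,s}$ can be produced by linear rules. Read a block of $m$
responses and accept it with probability $(1\pm\Phi)/2$. Repeat until a block is
accepted. Then take one more observation, without looking at its response, to play the
role of $t_0$. Each block is accepted with probability $1/2$ because $\E\Phi=0$. The
resulting $u$ has density $1\pm g_{\alpha,s}$ with respect to $\gamma$. The number of blocks is
geometric with second moment $6$.

\subsubsection*{Step 2}
We mix these rules. Draw $y^*$ from the response distribution of $Q$, and abbreviate
$\chi^Q_{y^*,j}$ to $h_j$. Define a signed measure $\nu$ on a finite set of pairs $(\alpha,s)$ by
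$$
\nu\{(\alpha,s)\}=\rho^j\,c_\alpha(h_j)\,(\sqrt m/\tau)^j\prod_{i=1}^m\mu_{k_i}\{s_i\},
$$
where $j$, $m$ and the $k_i$ are those of $p^\alpha$. By \eqref{hyp} and \eqref{isolate}, the
series of $\int g_{\alpha,s}\,d\nu$ agrees with $\sum_{j=1}^J\rho^jh_j$ up to degree $J$.

The Cauchy--Schwarz inequality gives $|h_j|_1\le(r^j/j!)^{1/2}\|h_j\|$. Also $m^j\le j^j\le e^jj!$.
So the pairs of degree $j$ carry total absolute mass at most
$$
\Gamma_j:=(C_1\rho J/\tau)^j\,\|h_j\| .
$$
Lemma~\ref{moments} and \eqref{rho} imply $(\E\Gamma_j^J)^{1/J}\le(\tau/30)^j$. Thus
$\Gamma=\sum_{j\le J}\Gamma_j$ satisfies $(\E\Gamma^J)^{1/J}\le\tau$, and
\begin{equation}\label{bad}
\PP\{\Gamma>1\}\le\tau^J .
\end{equation}

If $\Gamma\le1$, choose the pair $(\alpha,s)$ with probability $|\nu\{(\alpha,s)\}|$, and run the rule
of Step~1 with the sign of $\nu\{(\alpha,s)\}$. With the remaining probability, and also when
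$\Gamma>1$, return the next covariate unchanged. In every case the new response is $y^*$.

Given a $y^*$ with $\Gamma\le1$, the new index has density $1+\int g_{\alpha,s}\,d\nu$. By
Lemma~\ref{moments}, it differs from the density prescribed by $Q_\rho$ only in degrees
greater than $J$. Those degrees contribute $L^2(\gamma)$ norm at most $\tau^{J+1}$ to the first
density, by \eqref{tail}. Their contribution to the second has expected squared norm at
most $\sum_{j>J}(r\rho^2)^j\le\tau^{2J}$. Together with \eqref{bad}, this gives
\begin{equation}\label{one}
\TV{\mathrm{Law}\bigl(\textstyle\sum_iw_it_i,\,y^*\bigr)-Q_\rho}
\le\tau^J+\tfrac12(\tau^{J+1}+\tau^J)\le2\tau^J .
\end{equation}
Since $\E\Gamma_j\le60^{-j}$, the number $M$ of observations used satisfies
\begin{equation}\label{count}
\E(M-1)\le\E(M-1)^2\le6\sum_{j\ge1}j^260^{-j}\le1/8 .
\end{equation}

\subsubsection*{Step 3}
Run the rule $n$ times in succession on an infinite sample. The outputs are independent
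and use disjoint groups of observations. By \eqref{one} and Lemma~\ref{lift}, their joint
law is within $2n\tau^J$ of $Q_{K,\rho B}^n$. By \eqref{count} and Chebyshev's inequality,
more than $2n$ observations are needed with probability at most $1/(2n)$. On that event
we return the first $n$ covariates with arbitrary responses. The resulting kernel satisfies
\begin{equation}\label{total}
\TV{TP_{K,B}^{2n}-Q_{K,\rho B}^n}\le2n\tau^J+1/(2n).
\end{equation}

Suppose now that $\cA(Q)$ lies in a finitely generated subalgebra of $\cA(P)$. That
subalgebra is contained in some $\R[p_1,\dots,p_D]$ of the form above. By \eqref{member},
condition \eqref{hyp} then holds for every $J$, with one and the same $C_1$. Take $\tau=1/2$
and $J=\lceil2+2\log_2n\rceil$. The bound \eqref{total} is at most $1/n$, and \eqref{rho}
holds for $\rho\le c(\log n)^{-3/2}$. When $r=1$ the algebra $\cA(P)$ is itself finitely
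generated, because every additive semigroup of positive integers is.

\subsection{Proof of Theorem \ref{sim} for a general algebra}\label{general}

Fix an integer $J\ge\max(2,9/\epsilon)$ and put $\tau=n^{-\epsilon/3}$. The elements of $\cA(P)$ of
degree at most $J$ form a finite-dimensional space, so they lie in an algebra
$\R[p_1,\dots,p_D]$ that does not depend on $n$. Hence \eqref{hyp} holds with a fixed $C_1$.
For large $n$ we have $\tau\le1/2$, and \eqref{rho} holds for all $\rho\le n^{-\epsilon}$. The bound
\eqref{total} is then at most $2n^{-2}+1/(2n)\le1/n$. \qed

\section{Proof of Theorem \ref{obs}}\label{obsproof}

Put $d=N^4$ and restrict the $B_a$ to the span of the first $d$ eigenvectors of $K$. The
scores on the other eigenvectors are independent of the rest of the data and have a
known law. A kernel can generate them, and deleting them from its output can only
decrease total variation. After standardizing the first $d$ scores, we may therefore
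assume that $K=I_d$ and that $B$ is a $d\times r$ matrix with orthonormal columns.

Give $B$ the uniform distribution. Stack the covariates as the rows of an $N\times d$
matrix $X$. Let $(X^*,y^*)$ be the output of an arbitrary kernel, with $X^*$ of size
$n\times d$. Define
$$
\eta=5\sqrt{N/d},\qquad E=\bigl\{\op{X^*X^{*\prime}/d-I_n}\le\eta\bigr\}.
$$
The singular values of a standard Gaussian matrix with $d$ columns and at most $N$ rows
lie in $[\sqrt d-2\sqrt N,\sqrt d+2\sqrt N]$ with probability at least $1-2e^{-N/2}$
\citep[Theorem II.13]{DS01}. So $E$ has probability tending to one in the target model.
The next lemma says that on $E$ every kernel acts like a linear rule.

\begin{lemma}\label{structure}
On an extension of the probability space there are an $n\times(N+n)$ matrix $U$ with
orthonormal rows and an $(N+n)\times r$ matrix $\xi$ with the following properties.
\begin{enumerate}
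\item[(i)] Given $\cF=\sigma(U,y,y^*)$, the rows $\xi_i$ are independent. For $i\le N$, the law of
$\xi_i$ is that of $t$ given the response $y_i$ under $P$. For $i>N$ it is $\gamma$.
\item[(ii)] $\PP\bigl(E\cap\{|X^*B-U\xi|>N^{-1/2}\}\bigr)\to0$, uniformly over kernels.
\end{enumerate}
\end{lemma}

We also need a variance bound for polynomial statistics of $U\xi$.

\begin{lemma}\label{variance}
Let $U$ be a fixed matrix with $n$ orthonormal rows, and let $L\ge1$. Suppose the $\xi_i$ are
independent vectors in $\R^r$ with $\E\max_i|\xi_i|^p\le C_pL^{p/2}$ for all $p\ge1$. Then
$v_l=\sum_iU_{li}\xi_i$ satisfies $\E|v_l-\E v_l|^p\le C_p'L^{p/2}$. If also $\max_l|\E v_l|\le3L$,
then for every polynomial $H$ of degree $j$ and all $a_l\in[-1,1]$,
$$
\var\Bigl(\sum_{l\le n}a_lH(v_l)\Bigr)\le CnL^{3j},
$$
where $C$ depends only on $H$, $r$ and the $C_p$.
\end{lemma}

Some generator $f^Q_{\varphi,j}$ of $\cA(Q)$, with $|\varphi|\le1$, lies outside $\cA(P)$. Let $h\ne0$ be
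its component orthogonal to the degree $j$ part of $\cA(P)$, and put
$H=\sum_\alpha h_\alpha\He_\alpha$. If a random vector $u$ has series $\chi$, then $\E H(u)$ is the inner
product of $h$ with the degree $j$ term of $\chi$. Take $c=1/(6j)$ and $L=n^c$. Write $t^*_l$
for the rows of $X^*B$, and consider the event
$$
A_B=E\cap\Bigl\{\max_l|t_l^*|\le L\Bigr\}\cap
\Bigl\{\sum_l\varphi(y_l^*)H(t_l^*)\ge\tfrac12n\rho^j\|h\|^2\Bigr\}.
$$

In the target model the pairs $(t_l^*,y_l^*)$ are independent with law $Q_\rho$. The summands
have mean $\rho^j\|h\|^2$ and variance at most $\|h\|^2$, and $n\rho^{2j}\ge n^{2/3}$. Hence $A_B$ has
probability tending to one, uniformly in $B$. It remains to show that its probability
under the kernel, averaged over $B$, tends to zero.

Let $v_l$ be the rows of $U\xi$, and put $S=\sum_l\varphi(y_l^*)H(v_l)$. Suppose $A_B$ occurs and
$|X^*B-U\xi|\le N^{-1/2}$. Replacing the $t^*_l$ by the $v_l$ changes the sum by
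$O(L^j\sqrt{n/N})=o(n\rho^j)$. So for large $n$,
\begin{equation}\label{event}
\max_l|v_l|\le2L\qquad\text{and}\qquad S\ge\tfrac13n\rho^j\|h\|^2 .
\end{equation}
By Lemma~\ref{structure}(ii), it is enough to show that \eqref{event} is unlikely.

Given $\cF$, the series of $v_l$ is $\prod_{i\le N}\chi^P_{y_i}(U_{li}z)$, by \eqref{product}. All
its homogeneous terms lie in $\cA(P)$, by \eqref{member}. Therefore
$$
\E[S\mid\cF]=0 .
$$
By Markov's inequality, with probability $1-O(1/N)$ we have
$\max_i\E[\exp(|\xi_i|^2/4)\mid\cF]\le N^2$. Since $\log N\le L$, on that event the moment
assumption of Lemma~\ref{variance} holds conditionally on $\cF$. There are two cases. If
$|\E[v_l\mid\cF]|>3L$ for some $l$, then $|v_l|\le2L$ has conditional probability $O(1/L)$.
Otherwise Chebyshev's inequality bounds the conditional probability of \eqref{event} by
$$
O\bigl(L^{3j}/(n\rho^{2j})\bigr)=O(n^{-1/6}).
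$$
Both bounds tend to zero, uniformly over kernels. \qed

\begin{remark}
Let $r=1$, let $P$ have response $\mathbf 1\{|t|>1\}$, and let $Q$ have response $|t|$. Both
algebras equal $\R[z^2]$. Nevertheless the conclusion of Theorem~\ref{obs} holds, for any
$N\ge n$ and $K$ of rank at least $N^4$, as soon as $b_n:=\rho\sqrt{\log n}\to\infty$. To see
this, let $l$ be the position of the largest $y^*_l$ and use the event
$E\cap\{|t_l^*|>\sqrt{b_n}\}$. In the target model $|t_l^*|=(\sqrt2+o_p(1))b_n$. Under any kernel,
$v_l$ has conditional mean zero and bounded conditional variance, because both
conditional laws of $t$ under $P$ are centered with finite variance. Now apply
Lemma~\ref{structure}(ii).
\end{remark}

\section{Proofs of Theorems \ref{classes} and \ref{lin}}\label{single}

\subsection{Proof of Theorem \ref{classes}}

Choose $\varphi$ with $|\varphi|\le1$ for which $g(t)=\E[\varphi(y)\mid t]$ is not constant. In
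particular $\cS(P)$ is not empty. Let $q$ be its greatest common divisor. A semigroup of
positive integers contains all large multiples of its greatest common divisor. Also $q$
is even exactly when all functions $\E[\varphi(y)\mid t]$ are even, that is, when $P$ is even.
So the first two assertions will follow once we rule out $q\ge3$.

The series of $g$ is the entire function
$$
f(z)=\int g(t)e^{zt-z^2/2}\,\gamma(dt),\qquad\text{with}\qquad|f(z)|\le\exp\bigl((\operatorname{Im}z)^2/2\bigr).
$$
It contains only powers of $z^q$. Hence $|f|\le1$ on every line $e^{2\pi ik/q}\R$.

If $q=3$ or $q\ge5$, these lines cut the plane into sectors of opening at most $\pi/3$. The
function $f$ has order at most $2$, so it is bounded by the Phragm\'en--Lindel\"of theorem.
Then $f$ and $g$ are constant, a contradiction.

If $q=4$, then $f$ is bounded on the imaginary axis. The function $g(t)e^{-t^2/2}$ is
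$O(e^{-t^2/2})$, and its Fourier transform $\sqrt{2\pi}f(ix)e^{-x^2/2}$ is $O(e^{-x^2/2})$. The
uncertainty principle of \citet{Hardy33} says that such a function is a multiple of
$e^{-t^2/2}$. Again $g$ is constant.

Conversely, let $\cS$ be a semigroup of either kind. Choose $k_0$ larger than the members
of a finite generating set, and so large that $\cS$ contains all integers (respectively,
all even integers) beyond $k_0$. The polynomials $\He_0,\dots,\He_{k_0}$ are linearly
independent on $[-1,1]$. So there is a bounded $g$, supported on that interval, with
$\gamma(g\He_j)=\mathbf 1\{j\in\cS\}$ for $0\le j\le k_0$. In the even case replace $g$ by its even
part. The binary link with $\PP\{y=1\mid t\}=\tfrac12(1+g(t)/\sup|g|)$ has semigroup $\cS$. \qed

\subsection{Proof of Theorem \ref{lin}}

We use the following finite de~Finetti theorem of \citet{DEL92}; see also
\citet[Chapter 7]{Eaton89}. If $A$ is an $n\times2$ block of a uniformly distributed
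$m\times m$ orthogonal matrix, then the law of $\sqrt mA$ is within total variation
distance $Cn/m$ of the standard Gaussian law, with $C$ universal.

Let $\zeta$ be the $N\times2$ matrix with rows $(t_i,e_i/\sigma)$. The rows are independent and
centered, with identity covariance. Since $O$ annihilates constants, $(Ot,Oy)$ is the
image of $O\zeta$ under the linear map that sends the standard Gaussian law to
$(P^{\mathrm{lin}})^n$. By Lemma~\ref{lift}, it suffices to compare $O\zeta$ with a standard
Gaussian matrix.

Put $m=N-1$, and let $\Sigma$ be the sample covariance matrix of the rows of $\zeta$, with
divisor $m$. After centering its columns, $\zeta$ has the form $\sqrt m\,\Upsilon\Sigma^{1/2}$, where the
two columns of $\Upsilon$ are orthonormal and orthogonal to $(1,\dots,1)$. Given $\zeta$, the matrix
$O\Upsilon$ is distributed like $A$. So the conditional law of $O\zeta$ is within $Cn/m$ of
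$N(0,\Sigma)^n$. Pinsker's inequality gives
$$
\TV{N(0,\Sigma)^n-N(0,I_2)^n}\le C\sqrt n\,|\Sigma-I_2|,
$$
the bound being trivial when $|\Sigma-I_2|>1/2$. Finally $\E|\Sigma-I_2|^2\le C\kappa/N$ and $\kappa\ge1$.
Average over $\zeta$. \qed

\begin{remarks}
(i) Suppose $1\in\cS(P)$. Some bounded $\varphi(y)$ has correlation $\rho_0>0$ with $t$. Apply
Theorem~\ref{lin} to the standardized version of $\varphi(y)$. The new response is then the
index in \eqref{model} for the slope $\rho_0B$, and we may feed it to any link $Q$. This
gives $Q^n_{K,\rho_0B}$ with error $O(\sqrt{n/N})$, where $\rho_0$ does not depend on $n$ or $Q$.

(ii) Consider the model of \citet{DPZ12}. There $X$ has an unknown mean and covariance,
and $y$ has density $\exp(\lambda y-\psi(\lambda))$ with respect to a fixed distribution, where
$\lambda=a+\ip\BB X$ and $\psi''>0$. The matrix $O$ removes the mean of $X$. Apply
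Theorem~\ref{lin} with $B=\BB/\sqrt{\var\lambda}$. By Gaussian integration by parts, the output
is close to a sample from the functional linear model with covariance $K$, independent
Gaussian errors and slope
$$
\beta=\E\psi''(\lambda)\,\BB .
$$
No assumption on the eigenvalues of $K$, on the smoothness of $\BB$ or on $\psi'''$ is involved.

Their growth condition $\psi''(\lambda)\le\exp(o(\lambda^2))$ keeps $\kappa$ bounded as long as $\E\lambda$
and $\var\lambda$ stay bounded. Indeed, with $R=1+\sup_{|x|\le1}\psi''(\lambda+x)$ we have
$\E[\exp(\pm(y-\psi'(\lambda))/R)\mid\lambda]\le e^{1/2}$, which bounds $\E y^4$. Also
$\sigma^2\ge\E\psi''(\lambda)$. Thus any guarantee in probability for the linear model carries over
to $\beta$, with the sample size multiplied by a constant that depends on the error
probability. To recover $\BB$ from $\beta$ one must also estimate the scalar $\E\psi''(\lambda)$, a
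separate problem that we do not treat here.
\end{remarks}

\section{Proof of technical lemmas}\label{lemmas}

\subsection{Proof of Lemma \ref{lift}}

In \eqref{model} we have $t\sim\gamma$ and $\cov(X,t_a)=KB_a$. So
$X^\perp=X-\sum_at_aKB_a$ is Gaussian and independent of $t$. Because $y$ depends on $(X,Z)$
only through $t$, it is independent of $(t,y)$. Its law depends only on $K$ and $B$. Let
$\Lambda$ send $(t,y)$ to $(\sum_at_aKB_a+X^\perp,\,y)$, with $X^\perp$ drawn independently. Then
$P_{K,B}=\Lambda P$.

Apply $\Lambda$ to $(\rho t+\sqrt{1-\rho^2}Z,\,y)$, where $(t,y)\sim Q$. The resulting $X$ is jointly
Gaussian with $t$, has covariance $K$ and satisfies $\cov(X,t_a)=\rho KB_a$. Given $(X,t)$, the
response has law $Q(\cdot\mid t)$. This describes $Q_{K,\rho B}$.

For the last assertion, the $X_i^\perp$ are independent of all the indices, of $W$ and of
$y^*$. Given those variables, orthonormality makes the $n$ components of $WX^\perp$ independent
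copies of $X^\perp$.

\subsection{Proof of Lemma \ref{groebner}}

Introduce variables $x_1,\dots,x_D$ and give $x_i$ the degree of $p_i$. The ideal of $\R[z,x]$
generated by the $x_i-p_i(z)$ is homogeneous. Take its reduced Gr\"obner basis for a
lexicographic order in which the $z$'s are greater than the $x$'s. The basis is finite, and its
elements are homogeneous and monic. The remainder of $h$ on division by the basis is
linear in $h$ and has the same degree. If $h\in\R[p_1,\dots,p_D]$, the remainder is a polynomial
$\sum_\alpha c_\alpha x^\alpha$ in $x$ alone, and $h=\sum_\alpha c_\alpha p^\alpha$
\citep[Chapter 7, Section 3]{CLO07}.

Let $\Delta$ be an integer exceeding every exponent that appears in the basis. Give the $k$th
smallest variable the weight $b^{\Delta^k}$, where $b>1$, and extend the weights
multiplicatively to monomials. In each basis element, the leading monomial outweighs
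every other monomial by a factor of at least $b$. Define the norm of a polynomial as the
weighted sum of the absolute values of its coefficients. For large enough $b$, the
nonleading terms of each basis element have total norm at most the weight of its leading
monomial. A step of the division algorithm replaces a multiple of a leading monomial by
minus the same multiple of the nonleading terms, so it does not increase the norm. The initial
norm is at most $C_0^j|h|_1$, with $C_0$ the largest weight of a variable. The final norm is at
least $\sum_\alpha|c_\alpha|$.

\subsection{Proof of Lemma \ref{extract}}

Consider a polynomial of degree at most $J$ that is bounded by $1$ on $[-1,1]$. By the
coefficient inequality of V.~A.~Markov \citep[Chapter 2]{Rivlin90}, its coefficient of
$s^k$ is at most $|T_l^{(k)}(0)|/k!$ in absolute value. Here $T_l$ is the Chebyshev polynomial
whose degree $l\in\{J-1,J\}$ has the parity of $k$. Chebyshev's differential equation gives
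$T_l^{(k+2)}(0)=(k^2-l^2)T_l^{(k)}(0)$. Since $|T_l(0)|\le1$ and $|T_l'(0)|\le l$, it follows that
$|T_l^{(k)}(0)|\le l^k$. The coefficient functional therefore has norm at most $J^k$. The
Hahn--Banach theorem represents it by a signed measure of the same norm, and
Carath\'eodory's theorem makes the support finite.

\subsection{Proof of Lemma \ref{moments}}

Let $\psi_\alpha=\He_\alpha/\sqrt{\alpha!}$ be the orthonormal Hermite polynomials. Then
$\|\chi_{y,j}\|^2=\sum_{|\alpha|=j}\E[\psi_\alpha(t)\mid y]^2$, a sum of at most $r^j$ terms. Jensen's
inequality gives the first bound. The second follows from Jensen's and Minkowski's
inequalities and the hypercontractive bound $(\E|\psi_\alpha(t)|^J)^{1/J}\le(J-1)^{j/2}$
\citep[Theorem 5.10]{Janson97}.

Given $t$, the density of $\rho t+\sqrt{1-\rho^2}Z$ with respect to $\gamma$ is Mehler's kernel
$\sum_\alpha\rho^{|\alpha|}\psi_\alpha(t)\psi_\alpha(\cdot)$. Its squared $L^2(\gamma)$ norm has finite expectation
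$\sum_\alpha\rho^{2|\alpha|}$. Take the conditional expectation given $y$.

\subsection{Proof of Lemma \ref{structure}}

Write $t=XB$, $\Omega=XX'$ and $\cD=\sigma(X,y,X^*,y^*)$. Let $F$ be the event
$\{\op{\Omega/d-I_N}\le\eta\}$, whose probability tends to one.

We first show that the covariates reveal almost nothing about $t$. The matrix $X$ is
independent of $B$. Given $X$, the matrix $\Omega^{-1/2}t$ is an $N\times r$ block of a uniform
$d\times d$ orthogonal matrix. Such a block $A$ has density proportional to
$\det(I_r-A'A)^{(d-N-r-1)/2}$ on $\{A'A\prec I_r\}$ \citep[Chapter 7]{Eaton89}. Let $\pi_y$ be the
product of the conditional laws of $t_i$ given $y_i$ under $P$. By Bayes' formula, the law of
$t$ given $\cD$ has a density with respect to $\pi_y$ proportional to
$$
\ell(t)=\det(I_r-t'\Omega^{-1}t)^{(d-N-r-1)/2}\,e^{|t|^2/2}\,\mathbf 1\{t'\Omega^{-1}t\prec I_r\}.
$$
On $F$, and uniformly over the ball $|t|^2\le2rN$,
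$$
\log\ell(t)=-\tfrac12|t|^2\bigl(1+O(\eta)\bigr)+\tfrac12|t|^2=O(N\eta)=O(N^{-1/2}).
$$
Averaged over the data, both $\pi_y$ and the law of $t$ given $\cD$ are standard Gaussian. So
both give the ball a mass that tends to one in mean. Their total variation distance
therefore tends to zero in mean. By a maximal coupling given $\cD$, we obtain $\tilde t$ with
conditional law $\pi_y$ and $\PP\{\tilde t\ne t\}\to0$.

Given $(\cD,t,\tilde t)$, the matrix $B$ is uniform subject to $XB=t$. Let $\Pi$ be the projection
onto the orthogonal complement of the rows of $X$. We may write
$$
B=X'\Omega^{-1}t+\Pi Z_0(Z_0'\Pi Z_0)^{-1/2}(I_r-t'\Omega^{-1}t)^{1/2},
$$
with $Z_0$ a standard Gaussian $d\times r$ matrix independent of $(\cD,t,\tilde t)$. Put
$W=X^*X'\Omega^{-1}$. Take a $\cD$-measurable polar decomposition $X^*\Pi/\sqrt d=RO_1$, where $R$
is symmetric of size $n\times n$ and $O_1$ has orthonormal rows. Then $Z_1=O_1Z_0$ is a standard
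Gaussian $n\times r$ matrix independent of $(\cD,t,\tilde t)$, and
$$
X^*B=Wt+RZ_1(Z_0'\Pi Z_0/d)^{-1/2}(I_r-t'\Omega^{-1}t)^{1/2}.
$$
The product of the last two factors is $I_r+O_p(\eta)$. Furthermore
$$
X^*X^{*\prime}/d=W(\Omega/d)W'+R^2 .
$$
On $E\cap F$ it follows that $\op{WW'+R^2-I_n}=O(\eta)$. On that event define
$$
U=(WW'+R^2)^{-1/2}\,[\,W\ \ R\,],
$$
and elsewhere let $U=[\,I_n\ \ 0\,]$. Let $\xi$ consist of the rows of $\tilde t$ followed by those of
$Z_1$. The matrix $U$ is $\cD$-measurable with orthonormal rows, so (i) holds. On
$E\cap F\cap\{\tilde t=t\}$ we have $\op{U-[\,W\ \ R\,]}=O(\eta)$, and hence
$$
|X^*B-U\xi|=O_p(\eta)\,|\xi|=O_p(\eta\sqrt N)=O_p(1/N).
$$
None of these bounds depends on the kernel, which proves (ii).

\subsection{Proof of Lemma \ref{variance}}

Symmetrization and Khintchine's inequality bound $\E|v_l-\E v_l|^p$ by a constant times
$$
\E\Bigl(\sum_iU_{li}^2|\xi_i|^2\Bigr)^{p/2}\le\E\max_i|\xi_i|^p .
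$$
This proves the first assertion. Under the additional assumption, $\E|v_l|^p=O(L^p)$.

Put $S=\sum_la_lH(v_l)$. Let $S_i$ be the value obtained when $\xi_i$ is replaced by an
independent copy $\xi_i+\delta_i$. Taylor's formula gives
$$
S_i-S=\sum_{1\le|\alpha|\le j}\frac{\delta_i^\alpha}{\alpha!}\sum_lU_{li}^{|\alpha|}\,a_l\,\partial^\alpha H(v_l).
$$
For every $k\ge1$, the matrix with entries $U_{li}^k$ has spectral norm at most $1$. For $k=1$
this is orthonormality. For $k\ge2$ it holds because all absolute row and column sums are at
most $1$. Hence
$$
\sum_i(S_i-S)^2\le C\Bigl(1+\max_i|\delta_i|\Bigr)^{2j}\sum_l(1+|v_l|)^{2j}.
$$
By the Cauchy--Schwarz inequality, the right-hand side has expectation $O(nL^{3j})$. The
Efron--Stein inequality $\var S\le\frac12\sum_i\E(S_i-S)^2$ completes the proof.

\end{document}
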